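\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\newtheorem{opques}[thm]{Open Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cl}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Long-Range Correlations in the Steady State\\ of Self-Organized Forest-Fires}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Drossel-Schwabl forest-fire model, trees grow at rate $1$ on the vacant sites of a
graph, and lightning, striking each site at rate $\lambda$, removes whole clusters of trees.
The steady state is believed to become critical as $\lambda\downarrow0$.

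We prove a basic form of this belief on $\Z^d$, for every $d\ge2$: the susceptibility, that is,
the variance of the number of trees per unit volume, diverges at least like a power of $1/\lambda$.
In fact, on any finite graph of bounded degree it is at least a constant times
$\eps^2/(\lambda(1+\eps\log(1/\lambda)))$, where $\eps$ is the density of vacant sites.
For the square lattice we show that long-range correlations survive in the limit:
every limit of steady states as $\lambda\downarrow0$, other than the completely filled forest,
has non-summable correlations. No scaling hypothesis or other unproved assumption is used.
Whether $\eps$ stays away from $0$ remains open.
\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

Let each site of $\Z^d$ either carry a tree or be vacant. Trees appear on vacant sites at
rate $1$. Lightning strikes every site at a small rate $\lambda$, and when it strikes a tree,
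the connected cluster of that tree disappears at once. This is the forest-fire model of
Drossel and Schwabl \cite{DS} and Henley \cite{He}, one of the standard examples of
self-organized criticality. As $\lambda\downarrow0$, its steady state is supposed to look
like a statistical mechanics system approaching a critical point.

At a critical point one expects the correlations between the states of the sites to become
long-ranged, and the susceptibility to diverge. For the planar forest-fire model such
correlations were measured by Henley \cite{He} and by Honecker and Peschel \cite{HP}. The latter
found a correlation length of order $\lambda^{-0.54}$. Larger simulations by Grassberger
\cite{Gr} and by Pruessner and Jensen \cite{PJ} then indicated that the scaling laws proposed for
the model do not describe its true asymptotics. They also raised the question whether the forest
ends up behaving like ordinary, independent, percolation.

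Van den Berg and Brouwer \cite{BB} pointed out how little is understood about the steady state.
It is not even clear that the density of vacant sites stays away from $0$. They studied instead
the planar process started from the empty configuration, near the time at which percolation
sets in. Their results depended on a conjecture, which was later proved by Kiss, Manolescu and
Sidoravicius \cite{KMS}. For the variant in which clusters burn on reaching a given size,
van den Berg and Nolin \cite{BN} showed, on the triangular lattice, that fires of vanishing
density protect a typical site for some time beyond the critical time. So the forest can be
locally supercritical, and locally independent, while hardly any of it burns. This makes
plausible arguments about the steady state hard to trust.

Rigorous asymptotic results are available in one dimension \cite{BJ,BP,BF} and on the complete
graph \cite{RT,CRY}. For $d\ge2$, D\"urre \cite{Du} constructed an infinite-volume process and
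Stahl \cite{St} a stationary distribution. We know of no earlier proof that the stationary
occupation variables have long-range correlations in these dimensions. The purpose of this
paper is to give one.

The main difficulty is that fires regulate the forest. They remove many trees at once, but an
unusually dense forest also burns faster, and this feedback could conceivably cancel the
fluctuations which the fires create. Moreover, the dynamics is not monotone, so that the effect
of one extra lightning stroke is in general out of control. Our way around this is to perturb
the process only at points which, \emph{in hindsight}, are harmless.

\subsection{Formal statement of the problems}

Let $G$ be a finite graph with set of sites $V$ and degrees at most $\Delta$, where
$\Delta\ge2$, and let $0<\lambda\le1/2$. Each site has a Poisson growth clock of rate $1$ and a
Poisson ignition clock of rate $\lambda$. All clocks are independent and run over the whole real
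line. A ring of the growth clock makes the site occupied (state $1$). A ring of the ignition clock
of an occupied site causes a \emph{fire}: all sites of its occupied cluster \emph{burn}, that is,
become vacant (state $0$). An ignition at a vacant site has no effect.

Call a bounded time interval \emph{clearing} if in it every ignition clock rings and no growth
clock does. At its end all sites are vacant. Since there are arbitrarily early clearing
intervals, the clocks determine a stationary right-continuous process
$\eta(t)=(\eta_x(t),\,x\in V)$. We always work with this process, and omit $t$ when $t=0$.
We write $\cl_t(x)$ for the occupied cluster of $x$, which is empty if $x$ is vacant, and $o$ for a
uniformly chosen site, independent of the clocks. For $W\subset V$ put
$X_W=\sum_{x\in W}\eta_x$. The \emph{density of vacant sites} and the \emph{susceptibility} are
\[
\eps=\PP(\eta_o=0),\qquad
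\chi=\frac{\Var X_V}{|V|}=\frac1{|V|}\sum_{x,y\in V}\Cov(\eta_x,\eta_y).
\]

By a \emph{steady state on $\Z^d$} we mean a weak limit point, as $n\to\infty$ with $\lambda$ fixed,
of the stationary laws on the tori $(\Z/n\Z)^d$. Such a measure is translation invariant.
The origin is denoted by $O$, and $B(m)=[-m,m]^d\cap\Z^d$.

\begin{prob}\label{p1}
Let $d\ge2$. If first the volume tends to infinity and then $\lambda\downarrow0$, does the
susceptibility diverge? If so, does it diverge at least like a power of $1/\lambda$?
\end{prob}

Even then, the correlations responsible could be so weak that they disappear in the limit.
This leads to a second question.

\begin{prob}\label{p2}
Does a non-degenerate limit of steady states, as $\lambda\downarrow0$, have non-summable
correlations?
\end{prob}

We answer Problem \ref{p1} affirmatively for all $d\ge2$, and Problem \ref{p2} for $d=2$.

Two elementary facts will be needed. Here and below, $c$ and $C$ are positive constants which
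depend only on $\Delta$ (or $d$) and may change from line to line.
First, a site becomes occupied as often as it burns. So the mean number of times $x$ burns per unit
time is $\lambda\EE|\cl(x)|=\PP(\eta_x=0)$. Since $|\cl(x)|\ge\eta_x$, this gives
\begin{equation}\label{balance}
\frac23\le\frac1{1+\lambda}\le\EE|\cl(o)|=\frac\eps\lambda\le\frac1\lambda,
\qquad \PP(o\text{ burns in }(0,r])\le\eps r .
\end{equation}
Second, on a torus with $n\ge\lambda^{-1/(d+1)}$,
\begin{equation}\label{simple}
\eps\ge c\,\lambda^{1/(d+1)} .
\end{equation}
To see this, suppose $\eps\le1/4$ and let $T=1/(4\eps)$. With probability at least $1/2$, the origin
is occupied at time $0$ and does not burn in $(0,T]$. On this event its cluster advances along any
fixed path by at least one step whenever the growth clock of the next site rings. By Markov's
inequality, a site at graph distance at most $T/4$ from $O$ therefore lies in $\cl_T(O)$ with
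probability at least $1/4$. Hence $\eps/\lambda\ge c\min(1/\eps,n)^d$, which gives \eqref{simple}.

\section{Statement of the main results}

\subsection{Divergence of the susceptibility}

Our main inequality holds on every finite graph, and in particular in the boxes used in \cite{BB}.

\begin{thm}\label{main}
There is $c=c(\Delta)>0$ such that, for every finite graph with degrees at most $\Delta$ and every
$\lambda\in(0,1/2]$,
\begin{equation}\label{mainineq}
\chi\ \ge\ \frac{c\,\eps^2}{\lambda\,\bigl(1+\eps\log(1/\lambda)\bigr)} .
\end{equation}
\end{thm}

The variance is already visible in boxes of polynomial size, so the bound passes to infinite volume.

\begin{thm}\label{lattice}
Let $d\ge2$. There are $A,C,c>0$, depending only on $d$, with the following property. Let $\mu$ be a
steady state on $\Z^d$ with parameter $\lambda\le1/2$, and let $\eps=\mu(\eta_O=0)$. Then, for all
$m\ge C\lambda^{-A}$,
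\begin{equation}\label{latticeineq}
\frac{\Var_\mu X_{B(m)}}{|B(m)|}\ \ge\
\frac{c\,\eps^2}{\lambda\,\bigl(1+\eps\log(1/\lambda)\bigr)}\ \ge\ c^2\,\lambda^{-(d-1)/(d+1)} .
\end{equation}
\end{thm}

The left-hand side is at most $\sum_{x\in B(2m)}\Cov_\mu(\eta_O,\eta_x)^+$. So any correlation length
$\xi\ge1$ for which $\Cov_\mu(\eta_O,\eta_x)\le e^{-|x|/\xi}$ holds for all $x$ must also grow at
least like a power of $1/\lambda$.

In the plane, long-range correlations are present in the limiting state itself.

\begin{thm}\label{plane}
Let $\mu$ be a weak limit point, as $\lambda\downarrow0$, of steady states on $\Z^2$, and suppose that
$\eps=\mu(\eta_O=0)>0$. Then, for all sufficiently large $m$,
\[
\frac{\Var_\mu X_{B(m)}}{|B(m)|}\ \ge\ c\,\eps\,(\log m)^{1/4}.
\]
In particular, $\sum_{x\in\Z^2}\Cov_\mu(\eta_O,\eta_x)^+=\infty$.
\end{thm}

Thus the planar steady state cannot converge to Bernoulli percolation at $p_c$, or at any other
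density below $1$.

\subsection{The key inequality}

Theorems \ref{main} and \ref{lattice} come from the next proposition. It says that large clusters
which survive for a while force large fluctuations, whatever the feedback in the system.

\begin{prop}\label{key}
Let $W\subset V$ and $k\ge1$, and put
\[
Y_x=|\cl(x)|\,\one\{\cl(x)\subset W,\ |\cl(x)|\le k\}.
\]
Let $M:(0,1]\to[0,\infty)$ be measurable, with $\lambda\int_0^1M(r)\,dr\le1/2$. Then
\[
\Var X_W\ \ge\ \frac{\lambda}{2e^2}\sum_{x\in V}\int_0^1
\EE\bigl[\,Y_x\min(Y_x,M(r))\,;\ x\text{ does not burn in }(0,r]\,\bigr]\,dr .
\]
\end{prop}

To apply it, we must know that the mean cluster size in \eqref{balance} is not spread over too many
scales. The following bound, which is uniform in the volume, is enough.

\begin{prop}\label{moment}
There is $q=q(\Delta)\in(1,2)$ such that $\EE|\cl(o)|^q\le C\lambda^{-4}$.
\end{prop}

\section{Proofs}

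\subsection{An extra ignition}

\begin{lem}\label{extra}
Suppose that no clock rings at time $u$, and that $x$ is occupied at time $u$ and does not burn in
$(u,t]$. Let $K=\cl_u(x)$, and add an ignition at $(x,u)$. Then the new process has the same fires in
$(u,t]$ as the old one. Its state at time $t$ is obtained from $\eta(t)$ by making vacant those sites
of $K$ whose growth clock did not ring in $(u,t]$.
\end{lem}

\begin{proof}
We use induction over the rings in $(u,t]$. Throughout this interval, $K$ is part of the cluster of $x$
in the old process. A growth ring clearly preserves the stated relation. An ignition hits either a site
which is vacant in the old process, and hence in the new one, or a cluster of the old process other than
that of $x$. Such a cluster neither meets $K$ nor is adjacent to it, so it is also a cluster of the new
process.
\end{proof}

\subsection{Proof of Proposition \ref{key}}

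We test $X=X_W(1)$ against a compensated sum over ignitions whose weights depend on the future, that is,
against a Kabanov-Skorohod integral. Lower bounds for variances of Poisson functionals in terms of
difference operators are known in general form; see Schulte and Trapp \cite{ST}. Here we have no useful
control of the effect of a general extra point, and the weights are chosen so that none is needed.

Let $\omega$ be the Poisson process of ignitions in $V\times(0,1)$. Its intensity $\nu$ is $\lambda$
times the product of counting measure and Lebesgue measure. It is independent of $\eta(0)$ and of the
growth clocks, which we suppress from the notation. Write $\omega+z$ and $\omega-z$ for $\omega$ with the
point $z$ added or removed, and $D_zF(\omega)=F(\omega+z)-F(\omega)$. We use the Mecke formula
\[
\EE\sum_{z\in\omega}f(z,\omega-z)=\EE\int f(z,\omega)\,\nu(dz)
\]
and its version for pairs of distinct points \cite[Chapter 4]{LP}. Coincidences of times have measure zero
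and are ignored.

Call $z=(x,u)$ \emph{safe for $\omega$} if, in the process driven by $\omega$, the site $x$ is occupied at
time $u$ and does not burn in $(u,1]$. Define
\[
\varphi(z,\omega)=\min\bigl(Y_x(u),M(1-u)\bigr)\,\one\{z\text{ is safe for }\omega\},
\]
\[
Z=\sum_{z\in\omega}\varphi(z,\omega-z)-\int\varphi(z,\omega)\,\nu(dz),
\qquad
I=\EE\int\varphi(z,\omega)\,Y_x(u)\,\nu(dz).
\]
By stationarity, the proposition says that $\Var X\ge I/(2e^2)$. The Mecke formula gives $\EE Z=0$ and
\begin{align}
\EE[XZ]&=\EE\int\varphi(z)\,D_zX\,\nu(dz),\label{ibp}\\
\EE Z^2&=\EE\int\varphi(z)^2\,\nu(dz)
+\EE\iint D_{z'}\varphi(z)\,D_z\varphi(z')\,\nu(dz)\,\nu(dz').\label{iso}
\end{align}
(For \eqref{iso}, expand the square and apply the formula to each term. Everything is integrable, since
$\varphi$ is bounded and $\nu$ is finite.)

If $\varphi(z)>0$ then $\cl_u(x)\subset W$, and by Lemma \ref{extra}, $-D_zX$ is the number of sites of
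$\cl_u(x)$ whose growth clock does not ring in $(u,1]$. Condition on everything up to time $u$. The growth
clocks in $\cl_u(x)$ have no effect until $x$ burns, so the safety of $z$ is independent of them. Hence
\eqref{ibp} gives
\begin{equation}\label{cov}
-\EE[XZ]\ge I/e .
\end{equation}

For \eqref{iso} we need the following deterministic fact.

\begin{lem}\label{pair}
If $z=(x,u)$ and $z'=(y,v)$ with $u<v$, then
\[
D_{z'}\varphi(z)\,D_z\varphi(z')\ \le\ \varphi(z,\omega)\,\varphi(z',\omega)\,\one\{x\in\cl_v(y)\}.
\]
\end{lem}

\begin{proof}
Adding $z'$ does not change $Y_x(u)$. So the left-hand side vanishes unless adding $z'$ changes the
safety of $z$.

Suppose $z$ is safe for $\omega$ but not for $\omega+z'$. Then the left-hand side equals
\[
\varphi(z,\omega)\bigl(\varphi(z',\omega)-\varphi(z',\omega+z)\bigr)
\le\varphi(z,\omega)\varphi(z',\omega).
\]
If this last product is positive, $z'$ is safe for $\omega$. By Lemma \ref{extra}, the only fire which $z'$
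adds is then $\cl_v(y)$, so $x\in\cl_v(y)$.

Now suppose $z$ is safe for $\omega+z'$ but not for $\omega$. We claim that $z'$ is not safe for
$\omega+z$. This suffices, because then $D_{z'}\varphi(z)\ge0\ge D_z\varphi(z')$.

Assume the claim is false. Write $\eta$, $\eta^z$, $\eta^{z'}$ for the processes driven by $\omega$,
$\omega+z$, $\omega+z'$, and let $K=\cl_u(x)$ and $K'=\cl_v(y)$ be the clusters in $\eta$. Since $z$ is safe
for $\omega+z'$, the site $x$ does not burn in $\eta$ during $(u,v]$, and $K\cap K'=\emptyset$. By
Lemma \ref{extra} we have $\eta^z(v)\le\eta(v)$, so $y\in K'$. Let $\tau$ be the first time after $v$ at
which $x$ or $y$ burns in $\eta$. We have $\tau\le1$, because $z$ is not safe for $\omega$. By
Lemma \ref{extra}, just before $\tau$ the process $\eta^z$ agrees with $\eta$ outside $K$, and $\eta^{z'}$
agrees with $\eta$ outside $K'$.

The site ignited at time $\tau$ has an occupied path in $\eta(\tau^-)$ to $K\cup K'$. Stop this path at its
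first site in $K\cup K'$. If that site is in $K$, then the path and $K$ both avoid $K'$. They are therefore
occupied in $\eta^{z'}(\tau^-)$, and $x$ burns in $\eta^{z'}$. If that site is in $K'$, then in the same way
$y$ burns in $\eta^z$. In both cases we have a contradiction.
\end{proof}

By Lemma \ref{pair} and the bound $\varphi(z)\le M(1-u)$, the last term of \eqref{iso} is at most
\[
2\,\EE\int\varphi(z')\,|\cl_v(y)|\,\nu(dz')\cdot\lambda\int_0^1M(r)\,dr\ \le\ I .
\]
Here we used that $|\cl_v(y)|=Y_y(v)$ whenever $\varphi(z')>0$. The first term of \eqref{iso} is also at
most $I$. So \eqref{cov} and the Cauchy-Schwarz inequality give $I^2/e^2\le2I\,\Var X$. This proves
Proposition \ref{key}. \qed

\subsection{Ages}

Say that $x$ is \emph{exposed} at time $t$ if at that time the ignition clock of $x$ rings, or $x$ burns, or
a neighbour of $x$ burns. In each case $x$ is vacant immediately afterwards. The \emph{age} $a_x(t)$ is the
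time since the last exposure of $x$. The next lemma is a lattice counterpart of an observation of Crane,
R\'ath and Yeo \cite{CRY} for the mean-field model.

\begin{lem}\label{ages}
Given $(a_x,\,x\in V)$, the variables $\eta_x$ are independent, and $\eta_x=1$ with probability
$p_x=1-e^{-a_x}$.
\end{lem}

\begin{proof}
First start the process at time $-T$, with all sites vacant and all ages zero. We claim that the stated law
holds at each later time $t$, conditionally on all ignitions and burnt sets up to time $t$. These determine
the ages. Between ignitions the claim is preserved, because the sites grow independently. At an ignition
of $w$ we learn $\cl(w)$. The event that $\cl(w)$ equals a given set depends only on the states of the sites
which are then exposed. So the conditional law of the other sites is unchanged, while the exposed sites
become vacant and get age zero. This proves the claim.

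After two disjoint clearing intervals, this process and its ages coincide with the stationary ones. Letting
$T\to\infty$ completes the proof.
\end{proof}

If $o$ is vacant, let $s_1\ge s_2\ge\dots\ge s_\Delta\ge0$ be the sizes of the distinct clusters adjacent
to it, padded with zeros. If $o$ is occupied, let all $s_i$ be zero. Put $S=1+\sum_is_i$.

\begin{lem}\label{old}
For integers $k\ge1$ and $\beta\in(0,1]$,
\begin{align}
\EE\Bigl[\sum_is_i\one\{s_i<k\le S\}\,;\,a_o\ge\beta\Bigr]&\le C\lambda^{-1}\beta^{-1}k^{-1/2},\label{olda}\\
\PP(s_2\ge k,\ a_o\ge\beta)&\le C\lambda^{-1}\beta^{-1}k^{-3/2}.\label{oldb}
\end{align}
\end{lem}

\begin{proof}
This is the exploration argument of Aizenman, Kesten and Newman \cite{AKN}, in the decision-tree form of
O'Donnell and Servedio \cite{OS}. Let $\PP_a$ be the conditional law given the ages, and let
$A_w=\{|\cl(w)|\ge k\}$. Reveal the cluster of $w$ one site at a time, and let $\mathcal R$ be the set of
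revealed sites. Then $|\mathcal R|\le1+\Delta|\cl(w)|$. By Lemma \ref{ages},
\begin{align*}
\sum_xp_x\,\PP_a(x\text{ is vacant and pivotal for }A_w)
&=\sum_x\Cov_a(\one_{A_w},\eta_x)\\
&=\EE_a\Bigl[\one_{A_w}\sum_{x\in\mathcal R}(\eta_x-p_x)\Bigr].
\end{align*}
The last sum is a stopped martingale, with second moment at most $\EE_a|\mathcal R|$. So the right-hand side
is at most $(\PP_a(A_w)\,\EE_a|\mathcal R|)^{1/2}$. Average over $w$ and the ages, and use Cauchy-Schwarz
and \eqref{balance}. This gives
\[
\EE\Bigl[p_o\sum_is_i\one\{s_i<k\le S\}\Bigr]
\le\Bigl(\frac1{\lambda k}\Bigl(1+\frac\Delta\lambda\Bigr)\Bigr)^{1/2}.
\]
As $p_o\ge\beta/2$ when $a_o\ge\beta$, we obtain \eqref{olda}.

Next, apply \eqref{olda} with $j$ in place of $k$, multiply by $j^{-2}$ and sum over $j>k$. On
$\{s_2\ge k\}$, the term $i=2$ contributes at least $s_2\sum_{s_2<j\le2s_2}j^{-2}\ge1/4$. This gives
\eqref{oldb}.
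\end{proof}

\subsection{Proof of Proposition \ref{moment}}

Lemma \ref{old} says nothing about sites which have just been exposed. To deal with these, we show that two
exposures of a site rarely come in quick succession. The \emph{rate} of a type of event will mean its
expected number of occurrences at $o$ per unit time. By \eqref{balance}, exposures have rate at most $C$.

Fix an integer $k\ge1$ and $b>0$. Call a burning of $x$ at time $t$
\begin{itemize}
\item \emph{small} if the fire has fewer than $k$ sites;
\item \emph{mature} if $|\cl_{t-b}(x)|\ge k$ and $x$ did not burn in $(t-b,t)$;
\item \emph{sudden} otherwise.
\end{itemize}

\begin{lem}\label{sudden}
Sudden burnings have rate at most $Ckb$.
\end{lem}

\begin{proof}
Call a site of a fire at time $t$ \emph{new} if it was not occupied throughout $[t-b,t)$. We first bound the
rate at which new sites burn. Add a growth ring at a vacant site $x$ at time $0$. Until $x$ burns, this changes
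the state of no other site. So if $x$ burns in $(0,b]$, then in that interval either its ignition clock rings
or a neighbour of $x$ burns in the unmodified process. This has probability at most $(\lambda+\Delta)b$. By
the Mecke formula, burnings of new sites have rate at most $Cb$.

Now take a fire with at least $k$ sites and delete its new sites. In a remaining component with at least $k$
sites, all burnings are mature. Every smaller component is adjacent to a new site. So the number of sudden
burnings in this fire is at most $1+\Delta k$ times the number of new sites.
\end{proof}

\begin{lem}\label{double}
Let $D(b)$ be the rate of exposures at times $t$ with $a_o(t^-)\le b$, and let $\kappa=10^{-\Delta}$. Then
$D(b)\le C\lambda^{-1}b^\kappa$ for $b\in(0,1]$.
\end{lem}

\begin{proof}
Put $\beta=b^{1/10}$. Let $R(b)$ be the rate of exposures at times $t$ such that $a_o(t^-)>\beta$ and the next
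exposure occurs at a time $t'\le t+b$. We first show that
\begin{equation}\label{R}
R(b)\le C\lambda^{-1}b^{1/10}.
\end{equation}
We may assume $\beta\ge2b$, since otherwise $b$ is bounded below and \eqref{R} is trivial. Take
$k=\lceil b^{-4/5}\rceil$, and classify burnings using the parameters $k$ and $2b$.

Given the past, ignitions at $o$ and small burnings of $o$ or its neighbours occur with total intensity at
most $Ck$. So the cases where the exposure at $t'$ has such a cause contribute at most $Ckb$ to $R(b)$. By
Lemma \ref{sudden}, the same holds for the cases where it is caused by a sudden burning.

In the remaining cases, some site $y$, equal or adjacent to $o$, has a mature burning at $t'$. Then
$|\cl_u(y)|\ge k$ for all $u\in[t-b,t')$. Since $o$ is exposed at $t$ and $y$ does not burn at $t$, we have
$y\ne o$, and $o$ is vacant just before $t$. We now distinguish the possible causes of the exposure at $t$.
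\begin{enumerate}
\item An ignition at $o$. By \eqref{balance}, this contributes at most $\lambda\PP(s_1\ge k)\le C/k$.
\item A small burning of a neighbour. The cluster that burns has size $s_i<k\le S$, and it burns with
intensity $\lambda s_i$. By \eqref{olda}, this contributes at most $C\beta^{-1}k^{-1/2}$.
\item A sudden burning of a neighbour. This contributes at most $Ckb$.
\item A mature burning of a neighbour $y'$. Throughout $(t-b,t)$ the clusters of $y$ and $y'$ have at least
$k$ sites. They are distinct, because $y$ does not burn at $t$. So $s_2\ge k$ and $a_o\ge\beta/2$ throughout
this interval. The intervals belonging to different $t$ are disjoint. By \eqref{oldb}, this contributes at most
$Cb^{-1}\lambda^{-1}\beta^{-1}k^{-3/2}$.
\end{enumerate}
With our choice of $k$ and $\beta$, each of these bounds is at most $C\lambda^{-1}b^{1/10}$. This proves
\eqref{R}.

Now let $b_0=b$ and $b_{i+1}=b_i^{1/10}$, so that $b_\Delta=b^\kappa$. Consider an exposure counted by $D(b)$,
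at time $t_0$. Let $t_1>t_2>\cdots$ be the earlier exposure times of $o$, and put $g_i=t_i-t_{i+1}$. Then
$g_0\le b_0$, and there are two possibilities.

The first is that $g_i\le b_i$ and $g_{i+1}>b_{i+1}$ for some $i<\Delta$. Then the exposure at $t_{i+1}$ is
counted by $R(b_i)$. By \eqref{R}, this case has rate at most $C\lambda^{-1}b_\Delta$.

The second is that $g_0,\dots,g_\Delta$ are all at most $b_\Delta$. Then the exposure at $t_{\Delta+1}$ is
followed by $\Delta+1$ further exposures within time $(\Delta+1)b_\Delta$. Some clock at $o$ or at a neighbour
must ring in this period. Indeed, otherwise $o$ stays vacant and each exposure reduces the number of its
occupied neighbours. By the strong Markov property, this case has rate at most $Cb_\Delta$.
\end{proof}

We can now prove the proposition. The largest cluster adjacent to a vacant $o$ burns with intensity
$\lambda s_1$, and when it burns, $o$ is exposed. So $\lambda\EE[s_1;a_o\le\beta]\le D(\beta)$. Taking
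$\beta=k^{-1/4}$ and using \eqref{oldb} and Lemma \ref{double}, we get
\[
\PP(s_2\ge k)\le C\lambda^{-1}\beta^{-1}k^{-3/2}+\frac{D(\beta)}{\lambda k}
\le C\lambda^{-2}k^{-1-\kappa/4}.
\]
With $q=1+\kappa/8$, it follows that $\EE(1+s_2)^q\le C\lambda^{-2}$.

In the steady state, the sum of $|K|^q$ over all clusters $K$ has zero mean drift. Equating the loss from
fires with the gain from growth gives
\[
\lambda\,\EE|\cl(o)|^q=\EE\Bigl[S^q-\sum_is_i^q\,;\,\eta_o=0\Bigr]
\le C\,\EE\bigl[(1+s_1)^{q-1}(1+s_2)\bigr].
\]
Let $H=1+\EE|\cl(o)|^q$, which is finite. Summing over neighbours shows that $\EE(1+s_1)^q\le CH$. So
H\"older's inequality gives $\lambda H\le CH^{1-1/q}\lambda^{-2/q}$. Hence
$H\le C\lambda^{-q-2}\le C\lambda^{-4}$. \qed

\subsection{Proof of Theorems \ref{main} and \ref{lattice}}

Let $A=4/(q-1)$. By Proposition \ref{moment}, we can take $k=\lceil C\lambda^{-A}\rceil$ such that
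$\EE[|\cl(o)|;|\cl(o)|>k]\le1/6$. Let $Y=|\cl(o)|\one\{|\cl(o)|\le k\}$. Let $Q:(0,1)\to[0,k]$ be a
non-increasing function whose law under Lebesgue measure is that of $Y$, and put $Q=0$ on $[1,\infty)$.
We apply Proposition \ref{key} with $W=V$ and
\[
M(r)=Q(2\eps r).
\]
This is allowed, because $\lambda\int_0^1M(r)\,dr\le\lambda\EE Y/(2\eps)\le1/2$ by \eqref{balance}.

The event that $o$ burns in $(0,r]$ has probability at most $\eps r$. At worst it removes the largest values
of $Y$. Since $Q(s)\le M(r)$ for $s\ge2\eps r$, we obtain
\[
\EE\bigl[Y\min(Y,M(r));\ o\text{ does not burn in }(0,r]\bigr]\ \ge\ \int_{2\eps r}^\infty Q(s)^2\,ds .
\]
Integrating over $r\in(0,1)$ gives
\begin{equation}\label{J}
\chi\ge\frac{\lambda}{2e^2}\,J,\qquad\text{where}\quad
J=\int_0^1Q(s)^2\min\Bigl(1,\frac s{2\eps}\Bigr)\,ds .
\end{equation}
Put $s_0=1/(6k)$. By \eqref{balance} and the choice of $k$,
\[
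\int_{s_0}^1Q(s)\,ds\ \ge\ \frac\eps\lambda-\frac16-\frac16\ \ge\ \frac{\eps}{2\lambda}.
\]
So, by Cauchy-Schwarz,
\begin{equation}\label{J2}
\frac{\eps^2}{4\lambda^2}\le J\int_{s_0}^1\max\Bigl(1,\frac{2\eps}s\Bigr)\,ds
\le J\,\bigl(1+2\eps\log(6k)\bigr).
\end{equation}
Since $\log(6k)\le C\log(1/\lambda)$, Theorem \ref{main} follows from \eqref{J} and \eqref{J2}.

For Theorem \ref{lattice}, let $m\ge2k$, take a torus of side $n>2m+1$, and use $W=B(m)$ with the same $M$.
A cluster of at most $k$ sites which meets $B(m-k)$ is contained in $W$. By translation invariance, each
$x\in B(m-k)$ therefore contributes at least $J$ to the sum in Proposition \ref{key}. Hence
\[
\Var X_{B(m)}\ge2^{-d}\,|B(m)|\,\frac{\lambda J}{2e^2}.
\]
Now use \eqref{J2} and let $n\to\infty$ along the sequence defining $\mu$. This gives the first inequality in
\eqref{latticeineq}. The second follows from \eqref{simple}, after decreasing $c$ if necessary, because the
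middle expression in \eqref{latticeineq} is increasing in $\eps$. \qed

\subsection{Proof of Theorem \ref{plane}}

A fire which crosses a box of side $r$ removes at least $r$ trees. In the plane this is exactly the order of
normal fluctuations, so it is enough to show that fires are somewhat thicker than paths.

\begin{lem}\label{thick}
Let $r$ be a sufficiently large integer, and let $j=\lfloor(\log r)^{1/8}\rfloor$. On every two-dimensional
torus of side $n\ge4r$, and for every $\lambda$, the event
\[
E_r=\{\cl(O)\not\subset B(r),\ |\cl(O)\cap B(r)|<jr\}
\]
has probability at most $r^{-3}$.
\end{lem}

\begin{proof}
Put $T=(4j+1)j^5$. For $1\le i\le r$, let $\Sigma_i=B(i)\setminus B(i-1)$. Let $Z_i$ be the set of sites of
$\Sigma_i$ joined to $O$ by an occupied path in $B(i)$, and let $U_i$ be the set of neighbours of $Z_i$
outside $B(i)$. Then $|U_i|\le2|Z_i|$, and on $E_r$ every $U_i$ contains an occupied site.

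Call $i$ \emph{fragile} if $|Z_i|<2j$ and all sites of $U_i$ have age less than $T$. Condition on the ages and
reveal $B(1),B(2),\dots$ in turn. By Lemma \ref{ages}, whenever $i$ is found to be fragile, $U_i$ is completely
vacant with conditional probability at least $e^{-4jT}\ge e^{-20j^7}\ge r^{-1/4}$. So
\begin{equation}\label{fragile}
\PP(E_r,\text{ at least }r/4\text{ indices are fragile})\le e^{-r^{3/4}/4}.
\end{equation}

Suppose now that $E_r$ occurs with fewer than $r/4$ fragile indices. At least $r/2$ indices satisfy
$|\cl(O)\cap\Sigma_i|<2j$. So at least $r/8$ of these are not fragile and satisfy $i\ge j$. Fix such an $i$.
There is $x\in U_i$ with $a_x\ge T$. In particular, $x$ did not burn in $(-T,0]$.

Divide $(-T,0]$ into $4j+1$ intervals of length $j^5$. Call a site \emph{lazy} if its growth clock fails to
ring in at least one of them. Suppose $x+B(2j)$ contains no lazy site. Then $x$ is occupied after the first
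interval, and in each further interval its cluster gains a layer of this box. So $x+B(2j)$ is completely
occupied at time $0$. This box meets $Z_i$ and contains at least $2j$ sites of $\Sigma_i$, contrary to the
choice of $i$. Hence there is a lazy site within $\ell^\infty$-distance $2j+1$ of $Z_i$.

A given lazy site serves at most $4j+3$ indices. Let $\Gamma$ be the component of $O$ in $\cl(O)\cap B(r)$.
It has fewer than $jr$ sites and contains all the $Z_i$. So its $(2j+1)$-neighbourhood, which has at most
$Cj^3r$ sites, contains at least $cr/j$ lazy sites. There are at most $e^{Cjr}$ choices for $\Gamma$, and at most
$2^{Cj^3r}$ subsets of its neighbourhood. Sites are lazy independently, with probability at most
$(4j+1)e^{-j^5}$. The probability of this case is therefore at most
\[
\exp(Cj^3r-cj^4r)\le e^{-r}.
\]
Together with \eqref{fragile}, this proves the lemma.
\end{proof}

Let $m$ be large, let $r=\lfloor m/2\rfloor$ and $k=jr$, and work on a torus of side $n\ge4m$. We first bound
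the rate at which $O$ burns in a fire that has fewer than $k$ sites in $B(r)$. Classify these burnings using the
parameters $k$ and $b=r^{-2}$. The small ones have rate at most $\lambda k$. The sudden ones have rate at most
$Cj/r$, by Lemma \ref{sudden}. A mature one at time $t$ forces $E_r$ to hold throughout $(t-b,t)$, and these
intervals are disjoint. So by Lemma \ref{thick} the mature ones have rate at most $1/r$. The total rate is at most
\[
\delta=\lambda k+Cj/r .
\]

Write $X=X_{B(m)}$. Apply this bound to each site of $B(r)$, and recall that each site burns at rate $\eps$. It
follows that the fires which lower $X$ by at least $k$ remove, on average, at least
\[
(\eps-\delta)^+|B(r)|\ \ge\ (\eps-\delta)|B(m)|/9
\]
trees from $B(m)$ per unit time.

Call the step between the integers $l$ and $l+1$ \emph{remote} if $|l-\EE X|>k/4$. At most $k/2+1\le3k/4$ steps
are not remote. So when $X$ jumps down by at least $k$, at least a quarter of the steps it crosses are remote.
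By stationarity, each step is crossed upwards as often as downwards. The upward crossings from $l$ to $l+1$ have
rate at most $|B(m)|\,\PP(X=l)$. Summing over the remote steps gives
\[
\PP(|X-\EE X|>k/4)\ge(\eps-\delta)/36,\qquad\text{so}\qquad \Var X\ge(\eps-\delta)k^2/576 .
\]
Let $n\to\infty$ and then $\lambda\downarrow0$, along the sequences defining $\mu$. We get
\[
\Var_\mu X_{B(m)}\ge(\eps-Cj/r)\,j^2r^2/576 .
\]
For large $m$ this is at least $c\,\eps\,m^2(\log m)^{1/4}$, which proves Theorem \ref{plane}. \qed

\section{Discussion}

\subsection{Sharpness of the bound}

There are graphs on which \eqref{mainineq} is attained up to a constant factor. Let $G$ be connected, with $N$
sites and $\lambda N\log(4N)\le1/4$. With probability at least $1/2$, during the last $\log(4N)$ time units every
growth clock rang and no ignition clock did. So $\eps/\lambda=\EE|\cl(o)|\ge N/2$, and
\[
\chi\le N^{-1}\,\EE(N-X_V)^2\le\eps N\le2\eps^2/\lambda .
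\]
Also $\eps\log(1/\lambda)\le\lambda N\log(1/\lambda)\le C$, so the two sides of \eqref{mainineq} are of the same
order. Disjoint unions of copies of $G$ give examples of arbitrarily large volume.

On $\Z^d$, if $\eps$ stays away from $0$, as simulations suggest, then Theorem \ref{lattice} gives a susceptibility
of at least $c/(\lambda\log(1/\lambda))$. The planar data of \cite{HP}, with correlations of constant amplitude and
range $\lambda^{-0.54}$, correspond to a susceptibility of about $\lambda^{-1.08}$. So the exponent in our bound is
close to the one observed.

\subsection{Open problems}

We have not settled the question of van den Berg and Brouwer \cite{BB} whether $\eps$ stays away from $0$. Our
results hold whatever the answer. They also connect the question with fluctuations: by \eqref{mainineq}, the
susceptibility can be $o(1/(\lambda\log(1/\lambda)))$ only if the density of trees tends to $1$.

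The proof of Theorem \ref{plane} uses only that single fires cause abnormally large jumps, and it gives nothing for
$d\ge3$. The proof of Theorem \ref{lattice} uses the randomness of the ignitions inside the box, and these disappear
when $\lambda\downarrow0$ with the box fixed.

\begin{opques}
Let $d\ge2$, and let $\mu$ be a limit of steady states on $\Z^d$, as $\lambda\downarrow0$, other than the completely
filled forest. Is there $\alpha>0$ such that $\Var_\mu X_{B(m)}\ge m^{d+\alpha}$ for all large $m$?
\end{opques}

\end{document}
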